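\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ten}{\otimes}

\title[Sharp failure of the matricial Grothendieck theorem]{Sharp failure of the matricial Grothendieck theorem\\ with column coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck's theorem, operator spaces, commuting contractions, random matrices}

\begin{document}

\begin{abstract}
Araiza, Junge and Palazuelos proved that the maximal and the symmetrized Haagerup norms on $\ell_1\ten\ell_1$ are not equivalent with matrix coefficients, and asked whether column coefficients suffice. We show that they do. On $\ell_1^n\ten\ell_1$ the largest ratio of the two norms lies between $(\frac12-o(1))\sqrt n$ and $\sqrt n$; the previous lower bound was of order $n^{1/8}$. More generally, we determine this ratio on $E^*\ten B^*$, up to a factor $4\ex(E)$, for every exact operator space $E$ and every infinite-dimensional $C^*$-algebra $B$. It is finite only when $E$ is the direct sum of a row space and a column space, up to complete isomorphism.
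\end{abstract}

\maketitle

\section{Introduction and main results}

Grothendieck's theorem \cite{Gr} says that the injective norm on $\ell_1\ten\ell_1$ is equivalent to a norm defined through Hilbert spaces. For operator spaces, the injective norm is replaced by the minimal one, and Hilbert spaces are replaced by row and column spaces. This leads to the symmetrized Haagerup tensor product $\ten_\mu$, studied by Oikhberg and Pisier \cite{OP}. Blecher \cite{Bl} conjectured that
\begin{equation}\label{eq:blecher}
A^*\ten_{\min}B^*=A^*\ten_\mu B^*
\end{equation}
completely isomorphically for all $C^*$-algebras $A$ and $B$. As an isomorphism of Banach spaces, \eqref{eq:blecher} is true. Pisier and Shlyakhtenko \cite{PS} proved it for every pair of exact operator spaces, and Haagerup and Musat \cite{HM} for every pair of $C^*$-algebras. The question of matrix coefficients was left open (see \cite[Problem 21.2]{Pi12}).

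A third norm lies between these two. The $\mu$ norm is computed on pairs of complete contractions with commuting ranges. In the $\max$ norm, each range must also commute with the adjoints of the other. To compare the three norms, put
\[
\kappa(X,Y)=\sup\Big\{\frac{\|w\|_\mu}{\|w\|_{\max}}:\ d\geq1,\ 0\neq w\in M_d\ten X\ten Y\Big\}.
\]
We write $\kappa_C(X,Y)$ when the coefficients are restricted to the column spaces $C_d$, and $\kappa_{\min}(X,Y)$ when $\max$ is replaced by $\min$. Thus $\kappa_C\leq\kappa\leq\kappa_{\min}$. Araiza, Junge and Palazuelos disproved Blecher's conjecture in the following strong form.

\begin{theorem}[\cite{AJP}]\label{thm:AJP}
For every prime $n$ there is a nonzero $w\in M_{n^6}\ten\ell_1^{n^2}\ten\ell_1^{n^2}$ with $\|w\|_\mu\geq 2^{-1/2}n^{1/4}\|w\|_{\max}$. In particular, $\kappa(\ell_1^n,\ell_1^n)\geq c\,n^{1/8}$ for all $n$.
\end{theorem}

For the trace class they needed only columns, and obtained $\kappa_C(S_1^n,S_1^n)\geq c\,n^{1/4}$. Their passage from $S_1$ to $\ell_1$ uses teleportation, which introduces square matrices, and they asked whether columns also suffice for $\ell_1$. In the later paper \cite{AJP2} they identify the column-valued $\mu$ norm on $S_1\ten S_1$ in terms of no-signalling strategies for quantum games. They bound the ratio of the $\mu$ and $\min$ norms of a game tensor by a constant times the square root of its rank, and announce that this is optimal up to logarithms. As they point out, that approach does not apply to $\ell_1$. We know of no earlier improvement of Theorem \ref{thm:AJP}.

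Our first result answers their question, and replaces the exponent $1/8$ on $\ell_1^n\ten\ell_1$ by the optimal exponent $1/2$.

\begin{theorem}\label{thm1}
The norms of $C\ten_{\min}(\ell_1\ten_{\max}\ell_1)$ and $C\ten_{\min}(\ell_1\ten_\mu\ell_1)$ are not equivalent. More precisely,
\[
\big(\tfrac12-o(1)\big)\sqrt n\ \leq\ \kappa_C(\ell_1^n,\ell_1)\ \leq\ \kappa_{\min}(\ell_1^n,\ell_1)\ \leq\ \sqrt n .
\]
\end{theorem}

The upper bound comes from factoring the identity of $\ell_1^n$ through a column space, and holds with any operator space as the second factor. So the matricial Grothendieck inequality fails by as much as it possibly can. The same is true for the dual of every exact operator space. Let $\gamma_r$ and $\gamma_c$ be the norms of completely bounded factorization through a row and a column space, and put
\[
\gamma(E)=\inf\{\gamma_r(u)+\gamma_c(v):\ \Id_E=u+v\},
\]
with $\inf\emptyset=\infty$. We denote the exactness constant of $E$ by $\ex(E)$.

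\begin{theorem}\label{thm2}
Let $E\neq\{0\}$ be an exact operator space and $B$ an infinite-dimensional $C^*$-algebra. Then
\[
\frac{\gamma(E)}{4\ex(E)}\ \leq\ \kappa_C(E^*,B^*)\ \leq\ \kappa_{\min}(E^*,B^*)\ \leq\ \gamma(E).
\]
In particular:
\begin{enumerate}
\item[a)] These constants are finite if and only if $E$ is completely isomorphic to $H_r\oplus K_c$ for some Hilbert spaces $H$ and $K$.
\item[b)] If $E$ is a $C^*$-algebra of finite dimension $N$, then $\kappa_C$, $\kappa$ and $\kappa_{\min}$ lie between $\frac14\sqrt N$ and $\sqrt N$. For instance, $\kappa_C(S_1^n,\ell_1)$ and $\kappa_C(S_1^n,S_1)$ lie between $n/4$ and $n$.
\end{enumerate}
\end{theorem}

Oikhberg and Pisier \cite{OP} showed that the spaces $H_r\oplus K_c$ are the only operator spaces $X$, up to complete isomorphism, for which $X\ten_{\min}Y=X\ten_\mu Y$ isomorphically for \emph{all} $Y$. When $X$ is the dual of an exact space, part a) shows that the single test space $Y=\ell_1$ is enough, provided column coefficients are allowed. With scalar coefficients every such $X$ passes this test, by \cite{PS}.

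The tensors behind these two theorems are large. Our last result concerns small dimensions.

\begin{theorem}\label{thm3}
\leavevmode
\begin{enumerate}
\item[a)] There is $c>0$ such that $\kappa(\ell_1^n,\ell_1^m)\geq c\min\{n^{1/2},m^{1/4}\}$ whenever $m\geq n$. Hence $\kappa(\ell_1^n,\ell_1^m)$ has the optimal order $\sqrt n$ as soon as $m\geq n^2$.
\item[b)] For every odd prime $n$ there are explicit nonzero tensors $w\in C_n\ten\ell_1^n\ten\ell_1^n$ and $w'\in M_n\ten\ell_1^{n^2}\ten\ell_1^{n^2}$ such that
\[
\|w\|_\mu\geq 2^{-1/2}n^{1/4}\|w\|_{\max},\qquad \|w'\|_\mu\geq \tfrac12 n^{1/2}\|w'\|_{\max}.
\]
\end{enumerate}
\end{theorem}

In terms of the size $d$ of the matrix coefficients, part b) raises the lower bound $d^{1/24}$ of Theorem \ref{thm:AJP} to $d^{1/2}$. We do not determine the order of $\kappa(\ell_1^n,\ell_1^n)$; see Remark \ref{rem:open}.

The main idea can be described in the language of two-player games, which inspired \cite{AJP}. The second player receives a random matrix $\omega$ as part of his question. With commuting contractions, the first player can act as if she had seen $\omega$. In the $\max$ norm she cannot, but the operators of the second player still depend on $\omega$, so one cannot simply average. Lemma \ref{lem:upper} removes these operators by passing to a high power and taking a partial trace. What remains is a moment of a random matrix with fixed operator coefficients, and the dimension factor from the trace disappears when we take the root. For Theorem \ref{thm2} we combine this lemma with known tools from the proofs of the scalar inequality: a duality argument from \cite{PS}, the Gaussian estimates of Haagerup and Thorbj{\o}rnsen \cite{HT}, and the line matrices of Regev and Vidick \cite{RV}.

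\section{Preliminaries}

\subsection{Operator spaces and tensor norms}

We refer to \cite{ER,Pi03} for background. For a finite family $x=(x_k)$ in an operator space, put
\[
\|x\|_C=\Big\|\sum_kx_k^*x_k\Big\|^{1/2},\qquad \|x\|_R=\Big\|\sum_kx_kx_k^*\Big\|^{1/2}.
\]
We write $(e_i)$ for the canonical basis of $\C^d$ or $C_d$, $(e_{ij})$ for the matrix units, and $(\delta_j)$ for the canonical basis of $\ell_1^m$. A map $S:\ell_1^m\to\B(H)$ is completely contractive if and only if every $S(\delta_j)$ is a contraction. Recall that if $\lambda>\ex(E)$, then every finite-dimensional subspace of $E$ admits an injection $\phi$ into a matrix algebra with $\|\phi\|_{cb}\leq1$ and $\|\phi^{-1}\|_{cb}\leq\lambda$.

Let $w=\sum_kc_k\ten x_k\ten y_k$, where the $c_k$ are rectangular matrices, $x_k\in X$ and $y_k\in Y$. As in \cite{OP},
\begin{equation}\label{eq:mu}
\|w\|_\mu=\sup\Big\|\sum_kc_k\ten T(x_k)S(y_k)\Big\|,
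\end{equation}
where $T:X\to\B(H)$ and $S:Y\to\B(H)$ run over all complete contractions with commuting ranges. The norm $\|w\|_{\max}$ is the same supremum, restricted to the pairs that also satisfy $[T(x),S(y)^*]=0$ for all $x,y$. We call such pairs \emph{$*$-commuting}. We have $\|w\|_{\min}\leq\|w\|_{\max}\leq\|w\|_\mu$, and $\|w\|_\mu$ is dominated by the Haagerup norm taken in either order.

By \eqref{eq:mu}, complete contractions applied to $X$ and $Y$ decrease the $\mu$ and $\max$ norms. Hence $\kappa_C$ and $\kappa$ can only decrease when we pass to completely contractively complemented subspaces. All our upper bounds come from the following standard observation.

\begin{lemma}\label{lem:trivial}
For all operator spaces $X$ and $Y$ we have $\kappa_{\min}(X,Y)\leq\gamma(X)$. Moreover, $\gamma(X^*)\leq\gamma(X)$ and $\gamma(\ell_1^n)\leq\sqrt n$.
\end{lemma}

\begin{proof}
Let $\Id_X=u+v$. Since $K_c\ten_{\min}Y=K_c\ten_hY$, the map $v\ten\Id:X\ten_{\min}Y\to X\ten_hY$ has cb norm at most $\gamma_c(v)$. Since $Y\ten_{\min}H_r=Y\ten_hH_r$, the same holds for $u$, with $\gamma_r(u)$ and the opposite order. This proves the first claim. The second follows by taking adjoints. For the third, the formal identity $\ell_1^n\to C_n$ is a complete contraction, and its inverse has cb norm $\|(\delta_j)\|_R\leq\sqrt n$.
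\end{proof}

\subsection{Some auxiliary results}

Our lower bounds for the $\mu$ norm use the usual nilpotent construction of commuting contractions (compare \cite{OP}).

\begin{lemma}\label{lem:square}
Let $T':X\to\B(H_0,H_1)$ and $T:X\to\B(H_2,H_3)$ be complete contractions. Let $y_j:H_0\to H_2$ and $y_j':H_1\to H_3$ be contractions such that $T(x)y_j=y_j'T'(x)$ for all $x\in X$ and $j\leq m$. Then, for all matrices $c_{kj}$ and all $x_k\in X$,
\[
\Big\|\sum_{k,j}c_{kj}\ten x_k\ten\delta_j\Big\|_\mu\geq\Big\|\sum_{k,j}c_{kj}\ten T(x_k)y_j\Big\|.
\]
\end{lemma}

\begin{proof}
On $H_0\oplus H_1\oplus H_2\oplus H_3$ define
\[
\widetilde T(x)(\xi_0,\xi_1,\xi_2,\xi_3)=(0,T'(x)\xi_0,0,T(x)\xi_2),\qquad
\widetilde y_j(\xi_0,\xi_1,\xi_2,\xi_3)=(0,0,y_j\xi_0,y_j'\xi_1).
\]
Then $\widetilde T$ is a complete contraction and each $\widetilde y_j$ is a contraction. Both $\widetilde T(x)\widetilde y_j$ and $\widetilde y_j\widetilde T(x)$ send $(\xi_0,\xi_1,\xi_2,\xi_3)$ to $(0,0,0,T(x)y_j\xi_0)$. Now apply \eqref{eq:mu}.
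\end{proof}

For $Q\in M_d(\B(H))$, let $\Tr_dQ=\sum_jQ_{jj}\in\B(H)$. Suppose that $Q\geq0$ and $\zeta=(\zeta_j)\in H^d$. The triangle inequality for $\|Q^{1/2}\zeta\|$ gives the first estimate below, and the second follows from it by Cauchy--Schwarz:
\begin{equation}\label{eq:diag}
\langle\zeta,Q\zeta\rangle^{1/2}\leq\sum_j\|Q_{jj}^{1/2}\zeta_j\|,\qquad Q\leq d\,(1\ten\Tr_dQ).
\end{equation}
We also use Jensen's inequality $\langle\zeta,Q\zeta\rangle^p\leq\langle\zeta,Q^p\zeta\rangle$, valid for $\|\zeta\|\leq1$ and $p\geq1$.

Let $G$ be an $n\times n$ matrix with independent real $N(0,1/n)$ entries. It satisfies $\mathbb P(\|G\|>2+t)\leq e^{-nt^2/2}$ for $t>0$ \cite[Theorem II.13]{DS}. Integrating, for every integer $p\geq1$ we obtain
\begin{equation}\label{eq:theta}
\theta_{n,p}:=\big(\E\Tr(G^*G)^p\big)^{1/2p}\leq n^{1/2p}\big(2+\sqrt{2p/n}\big).
\end{equation}
In particular $\theta_{n,n}\leq5$, and $\theta_{n,p}\leq2+o(1)$ for $p=\lceil\sqrt n\,\rceil$. The next lemma is the real version of an estimate from \cite{HT}; see also \cite{Bu}. We include the short proof.

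\begin{lemma}\label{lem:HT}
Let $G_1,\dots,G_N$ be independent copies of $G$, and let $b_1,\dots,b_N\in\B(H)$ satisfy $\|b\|_C\leq1$ and $\|b\|_R\leq1$. Then $Z=\sum_iG_i\ten b_i$ satisfies $\|\E\Tr_n(Z^*Z)^p\|\leq\theta_{n,p}^{2p}$.
\end{lemma}

\begin{proof}
By Wick's formula, $\E\Tr_n(Z^*Z)^p=\sum_\pi c_\pi b_\pi$, where $\pi$ runs over the pairings of $\{1,\dots,2p\}$. Here $b_\pi$ is the sum of $b_{i_1}^*b_{i_2}\cdots b_{i_{2p-1}}^*b_{i_{2p}}$ over all multi-indices that are constant on the pairs of $\pi$, and $c_\pi\geq0$ depends only on $\pi$ and $n$. The case $N=1$, $b_1=1$ shows that $\sum_\pi c_\pi=\theta_{n,p}^{2p}$.

It remains to check that $\|b_\pi\|\leq1$. Attach a tensor factor $\C^N$ to each pair of $\pi$. Put $b_i^{(l)}=b_i^*$ for odd $l$ and $b_i^{(l)}=b_i$ for even $l$. Let $F_l=\sum_ib_i^{(l)}\ten e_{1i}$ if $l$ is the smaller element of its pair, and $F_l=\sum_ib_i^{(l)}\ten e_{i1}$ otherwise, with the matrix units acting on the factor of that pair. Each $F_l$ is a contraction, and $F_1\cdots F_{2p}=b_\pi\ten e_{11}^{\ten p}$.
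\end{proof}

\section{Proof of Theorem \ref{thm1}}

The upper bound is contained in Lemma \ref{lem:trivial}. The lower bound follows from the next theorem with $p=\lceil\sqrt n\,\rceil$.

\begin{theorem}\label{thm:signs}
Let $\Omega$ be the set of all matrices $\omega=(\omega_{ij})_{i,j\in\Z_n}$ with entries $\pm1$, and let $m=n|\Omega|$. The tensor
\[
w_n=\frac1{\sqrt m}\sum_{\omega\in\Omega}\sum_{i,j\in\Z_n}\omega_{ij}\,e_{(\omega,i)}\ten\delta_{i-j}\ten\delta_{(\omega,j)}\in C_m\ten\ell_1^n\ten\ell_1^m
\]
satisfies $\|w_n\|_\mu\geq n$, and $\|w_n\|_{\max}\leq\theta_{n,p}\sqrt n$ for every $p$.
\end{theorem}

We prove both estimates for a larger class of tensors, which will be needed in Section \ref{sec:exact}. Fix an operator space $X$, a finite probability space $(\Omega,\nu)$, matrices $h_\omega=(h_\omega(i,j))\in M_d(X)$ for $\omega\in\Omega$, and a unit vector $\alpha\in\C^d$ with nonnegative entries. With $m=d|\Omega|$, define
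\begin{equation}\label{eq:w}
w=\sum_{\omega\in\Omega}\sum_{i,j}\sqrt{\nu_\omega}\,\alpha_j\,e_{(\omega,i)}\ten h_\omega(i,j)\ten\delta_{(\omega,j)}\in C_m\ten X\ten\ell_1^m .
\end{equation}

\begin{lemma}\label{lem:upper}
For every integer $p\geq1$,
\[
\|w\|_{\max}^{2p}\leq\sup_T\big\|\E_\nu\Tr_d(Z_\omega^*Z_\omega)^p\big\|,\qquad Z_\omega=(\Id\ten T)(h_\omega),
\]
where the supremum is over all complete contractions $T:X\to\B(H)$.
\end{lemma}

\begin{proof}
Let $(T,S)$ be a $*$-commuting pair, put $v_{\omega j}=S(\delta_{(\omega,j)})$, and let $W:H\to H^m$ be the image of $w$. Fix a unit vector $\psi\in H$. The vectors $\zeta_\omega=(\alpha_jv_{\omega j}\psi)_j\in H^d$ have norm at most one, and
\[
\|W\psi\|^2=\E_\nu\langle\zeta_\omega,Z_\omega^*Z_\omega\zeta_\omega\rangle .
\]
Let $Q^\omega=(Z_\omega^*Z_\omega)^p$. Two applications of Jensen's inequality give
\[
\|W\psi\|^{2p}\leq\E_\nu\langle\zeta_\omega,Q^\omega\zeta_\omega\rangle .
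\]
The entries of $Q^\omega$ belong to the $C^*$-algebra generated by $T(X)$, which commutes with $v_{\omega j}$. Hence $\|(Q^\omega_{jj})^{1/2}v_{\omega j}\psi\|\leq\|(Q^\omega_{jj})^{1/2}\psi\|$. By \eqref{eq:diag} and Cauchy--Schwarz,
\[
\langle\zeta_\omega,Q^\omega\zeta_\omega\rangle\leq\Big(\sum_j\alpha_j\|(Q^\omega_{jj})^{1/2}\psi\|\Big)^2\leq\langle\psi,(\Tr_dQ^\omega)\psi\rangle .
\]
Since $\psi$ does not depend on $\omega$, averaging proves the lemma.
\end{proof}

In Lemma \ref{lem:upper}, one map $T$ has to serve every $\omega$. In the $\mu$ norm the map may depend on $\omega$.

\begin{lemma}\label{lem:lower}
Let $T_\omega:X\to M_d$, for $\omega\in\Omega$, and $\xi:X\to C_N$ be complete contractions such that
\begin{equation}\label{eq:dom}
\|T_\omega(x)e_j\|\leq\|\xi(x)\|\qquad\text{for all }x,\ \omega\text{ and }j.
\end{equation}
Then, with $\hat\alpha=\sum_j\alpha_je_j\ten e_j$,
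\[
\|w\|_\mu^2\geq\E_\nu\big\|(\Id\ten T_\omega)(h_\omega)\hat\alpha\big\|^2 .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:square} with $H_0=\C$, $H_1=\C^N$, $H_2=H_3=\ell_2(\Omega)\ten\C^d$, $T'=\xi$ and $T=\bigoplus_\omega T_\omega$. Put $y_{\omega j}(1)=e_\omega\ten e_j$. By \eqref{eq:dom}, the formula
\[
y'_{\omega j}\,\xi(x)=e_\omega\ten T_\omega(x)e_j
\]
defines a contraction on $\xi(X)$, which we extend by zero on the orthogonal complement. Then $T(x)y_{\omega j}=y'_{\omega j}T'(x)$, so
\[
\|w\|_\mu^2\geq\sum_\omega\nu_\omega\Big\|\sum_{i,j}\alpha_j\,e_i\ten T_\omega(h_\omega(i,j))e_j\Big\|^2 .
\]
The inner sum equals $(\Id\ten T_\omega)(h_\omega)\hat\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
The tensor $w_n$ has the form \eqref{eq:w}, with $\nu$ uniform, $d=n$, $\alpha_j=n^{-1/2}$ and $h_\omega(i,j)=\omega_{ij}\delta_{i-j}$.

For contractions $(u_a)_{a\in\Z_n}$, let $Z_\omega=(\omega_{ij}u_{i-j})_{i,j}$. Each term in the expansion of $\Tr_n(Z_\omega^*Z_\omega)^p$ is a monomial in the signs multiplied by a contraction. The mean of such a monomial is $0$ or $1$, and is at most the mean of the same monomial in independent standard Gaussian variables. The triangle inequality therefore gives
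\begin{equation}\label{eq:signmoment}
\big\|\E_\nu\Tr_n(Z_\omega^*Z_\omega)^p\big\|\leq(\theta_{n,p}\sqrt n)^{2p},
\end{equation}
and the same bound holds with $Z_\omega Z_\omega^*$ in place of $Z_\omega^*Z_\omega$. Lemma \ref{lem:upper} now bounds $\|w_n\|_{\max}$.

For the $\mu$ norm, put $\xi(\delta_a)=e_a$ and $T_\omega(\delta_a)e_j=\omega_{a+j,j}\,e_{a+j}$. Each $T_\omega(\delta_a)$ is unitary, so these maps are complete contractions, and \eqref{eq:dom} holds with equality. Since $T_\omega(h_\omega(i,j))e_j=e_i$, we have $(\Id\ten T_\omega)(h_\omega)\hat\alpha=n\hat\alpha$. Lemma \ref{lem:lower} gives $\|w_n\|_\mu\geq n$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:exact}

We call finite families $(a_k)\subset E$, $(f_k)\subset E^*$ and $(t_k)\subset(0,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\|(a_k)\|_C\leq1,\qquad\|(f_k)\|_R\leq1,\qquad\|(t_ka_k)\|_R\leq1,\qquad\|(t_k^{-1}f_k)\|_C\leq1 .
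\end{equation}
The main step is the following statement.

\begin{theorem}\label{thm:exact}
If $E$ is exact and $(a_k,f_k,t_k)_{k=1}^N$ is admissible, then
\[
\sup_m\kappa_C(E^*,\ell_1^m)\geq\frac1{4\ex(E)}\Big|\sum_kf_k(a_k)\Big| .
\]
\end{theorem}

We need two known lemmas. The first is the duality argument of \cite{PS} (see also \cite[Section 18]{Pi12}), applied to the identity of $E$. We recall the proof to keep track of the constant.

\begin{lemma}\label{lem:dual}
For every operator space $E$, the number $\gamma(E)$ is the supremum of $|\sum_kf_k(a_k)|$ over all admissible families.
\end{lemma}

\begin{proof}
Call the supremum $s$. By Cauchy--Schwarz, $|\sum_kf_k(va_k)|\leq\gamma_c(v)\|f\|_R\|a\|_C$. Likewise $|\sum_kf_k(ua_k)|\leq\gamma_r(u)\|(t_k^{-1}f_k)\|_C\|(t_ka_k)\|_R$. Hence $s\leq\gamma(E)$.

Conversely, assume $s<\infty$. Let $z\in E^*\ten E$ have norm at most one in $E^*\ten_hE$ and, after flipping, in $E\ten_hE^*$. The Haagerup norm is attained on representations by linearly independent families \cite[Chapter 9]{ER}. So $z=\sum_kf_k\ten a_k=\sum_kf_k'\ten a_k'$, where all four families are linearly independent and $\|f\|_R,\|a\|_C,\|a'\|_R,\|f'\|_C\leq1$. View $a,a'$ as columns and $f,f'$ as rows. There is an invertible scalar matrix $D$ with $a'=Da$ and $f'=fD^{-1}$. Scalar unitaries preserve row and column norms, so by the singular value decomposition we may assume that $D=\operatorname{diag}(t_k)$ with $t_k>0$. Then $(a_k,f_k,t_k)$ is admissible, and $|\sum_kf_k(a_k)|\leq s$.

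By the Hahn--Banach theorem, the evaluation form on $E^*\ten E$ is therefore the sum of a bounded form on $E^*\ten_hE$ and a bounded form on $E\ten_hE^*$, whose norms add up to at most $s$. Such forms correspond isometrically to maps $E\to E^{**}$ that factor through a column space and a row space, respectively. Thus the canonical inclusion $E\to E^{**}$ equals $u+v$ with $\gamma_r(u)+\gamma_c(v)\leq s$. In particular it factors through a Hilbert space. So $E$ is reflexive, and $\gamma(E)\leq s$.
\end{proof}

The matrices in the second lemma are the transposes of the line matrices of Regev and Vidick.

\begin{lemma}[{\cite[Section 2]{RV}}]\label{lem:RV}
For every $q\geq1$ there are a unit vector $\beta^{(q)}\in\C^q$ and matrices $L^{(q)}(t)\in M_q$, $t>0$, all with nonnegative entries, with the following properties. The column sums of $L^{(q)}(t)$ are at most $1$, its row sums are at most $t^2$, and
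\[
\lim_{q\to\infty}\langle\beta^{(q)},L^{(q)}(t)\beta^{(q)}\rangle=t\qquad\text{for every }t>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $\sigma=|\sum_kf_k(a_k)|$, and fix $\varepsilon>0$ and $\lambda>\lambda'>\ex(E)$. By Lemma \ref{lem:RV} we can fix $q$ such that $\beta=\beta^{(q)}$ and $L_k=L^{(q)}(t_k)$ satisfy
\begin{equation}\label{eq:lines}
\sum_rL_k(r,s)\leq1,\qquad\sum_sL_k(r,s)\leq t_k^2,\qquad
\Big|\sum_kt_k^{-1}\langle\beta,L_k\beta\rangle f_k(a_k)\Big|>\sigma-\varepsilon .
\end{equation}
By \eqref{eq:adm} and \eqref{eq:lines}, each of the two families
\begin{equation}\label{eq:balanced}
\big(\sqrt{L_k(r,s)}\,e_{rs}\ten a_k\big)_{k,r,s}\subset M_q(E),\qquad
\big(t_k^{-1}\sqrt{L_k(r,s)}\,e_{rs}\ten f_k\big)_{k,r,s}\subset M_q(E^*)
\end{equation}
has row norm and column norm at most one.

We now let $n\to\infty$, with $p=\lceil\sqrt n\,\rceil$ and $d=qn$. Let $\omega=(G_{krs})$ be a family of independent copies of the $n\times n$ Gaussian matrix $G$, and put
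\[
\Gamma_k=\sum_{r,s}\sqrt{L_k(r,s)}\,e_{rs}\ten G_{krs}\in M_d,\qquad
h_\omega=\sum_kt_k^{-1}\,\Gamma_k\ten f_k\in M_d(E^*).
\]
Let $\alpha_{(s,j)}=\beta_s/\sqrt n$ for $s\leq q$ and $j\leq n$. For $x\in E^*$ define
\[
T_\omega(x)=\frac1{2\lambda}\sum_kx(a_k)\Gamma_k,\qquad\xi(x)=\sum_kx(a_k)e_k\in C_N .
\]
Then $\|\xi\|_{cb}=\|a\|_C\leq1$. We claim that the following hold with probability tending to one:
\begin{enumerate}
\item[(i)] $\|T_\omega\|_{cb}\leq1$;
\item[(ii)] $\|T_\omega(x)(e_s\ten e_j)\|\leq\|\xi(x)\|$ for all $x$, $s$ and $j$;
\item[(iii)] $\|(\Id\ten T_\omega)(h_\omega)\hat\alpha\|\geq(\sigma-\varepsilon)/(2\lambda)$.
\end{enumerate}

For (i), choose $\phi:\operatorname{span}\{a_k\}\to M_{q'}$ with $\|\phi\|_{cb}\leq1$ and $\|\phi^{-1}\|_{cb}\leq\lambda'$, and let $Y=\sum_k\Gamma_k\ten\phi(a_k)$. Then
\[
2\lambda\|T_\omega\|_{cb}=\Big\|\sum_k\Gamma_k\ten a_k\Big\|_{M_d(E)}\leq\lambda'\|Y\| .
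\]
Lemma \ref{lem:HT}, applied to the image under $\Id\ten\phi$ of the first family in \eqref{eq:balanced}, gives $\E\|Y\|^{2p}\leq qq'\theta_{n,p}^{2p}$. Since $\theta_{n,p}\leq2+o(1)$, Markov's inequality shows that $\mathbb P(\|Y\|>2\lambda/\lambda')\to0$.

For (ii) and (iii), let
\[
\Delta_n=\max_{k,l,r,s,j}\big|\langle G_{krs}e_j,G_{lrs}e_j\rangle-\mathbf 1_{k=l}\big| .
\]
This is a maximum of $N^2q^2n$ variables, each with fourth moment $O(n^{-2})$, so $\Delta_n\to0$ in probability. Below, the constants in $O(\Delta_n)$ do not depend on $n$ or $j$. The Gram matrix of the vectors $\Gamma_k(e_s\ten e_j)$, $k\leq N$, is within $O(\Delta_n)$ of the diagonal matrix with entries $\sum_rL_k(r,s)\leq1$. As $2\lambda>2$, this gives (ii) when $\Delta_n$ is small. Next,
\begin{align*}
\langle\hat\alpha,(\Gamma_k\ten\Gamma_l)\hat\alpha\rangle
&=\sum_{r,s}\beta_r\beta_s\sqrt{L_k(r,s)L_l(r,s)}\;\frac1n\sum_j\langle G_{krs}e_j,G_{lrs}e_j\rangle\\
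&=\mathbf 1_{k=l}\,\langle\beta,L_k\beta\rangle+O(\Delta_n).
\end{align*}
Since $2\lambda(\Id\ten T_\omega)(h_\omega)=\sum_{k,l}t_k^{-1}f_k(a_l)\,\Gamma_k\ten\Gamma_l$, the strict inequality in \eqref{eq:lines} gives (iii) when $\Delta_n$ is small. This proves the claim.

Take $n$ so large that the event $\mathcal A$ defined by (i)--(iii) has probability at least $1/2$. The mean of an integrable random vector in a finite-dimensional space lies in the convex hull of its values. Apply this to the vector of all monomials of degree $2p$ in the entries of $\omega$, conditioned on $\mathcal A$. We obtain a probability $\nu$ on a finite set $\Omega\subset\mathcal A$ which gives each of these monomials its conditional mean. Let $w$ be the tensor \eqref{eq:w} built from $(\Omega,\nu)$, $h_\omega$ and $\alpha$. By Lemma \ref{lem:lower},
\[
\|w\|_\mu\geq\frac{\sigma-\varepsilon}{2\lambda}.
\]

Now let $T:E^*\to\B(H)$ be any complete contraction, and $Z_\omega=(\Id\ten T)(h_\omega)$. The operator $\Tr_d(Z_\omega^*Z_\omega)^p$ is positive, and it is a homogeneous polynomial of degree $2p$ in the entries of $\omega$. Hence
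\[
\E_\nu\Tr_d(Z_\omega^*Z_\omega)^p=\E\big[\Tr_d(Z_\omega^*Z_\omega)^p\,\big|\,\mathcal A\big]
\leq2\,\E\Tr_d(Z_\omega^*Z_\omega)^p\leq2q\,\theta_{n,p}^{2p}\,1 .
\]
The last step is Lemma \ref{lem:HT} for the image under $\Id\ten T$ of the second family in \eqref{eq:balanced}; the factor $q$ comes from the remaining trace over $\C^q$. By Lemma \ref{lem:upper},
\[
\|w\|_{\max}\leq(2q)^{1/2p}\theta_{n,p}\leq2+o(1).
\]
Thus $\sup_m\kappa_C(E^*,\ell_1^m)\geq(\sigma-\varepsilon)/(4\lambda)$. Finally let $\varepsilon\to0$ and $\lambda\to\ex(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from Lemma \ref{lem:trivial}. Since $B$ is infinite-dimensional, for every $m$ it contains pairwise orthogonal positive elements $b_1,\dots,b_m$ of norm one. Choose states $\varphi_j$ with $\varphi_j(b_j)=1$. As $\|\sum_ib_i\|=1$, we have $\varphi_j(b_i)=0$ for $i\neq j$. These elements and states define complete contractions $\ell_\infty^m\to B\to\ell_\infty^m$ whose composition is the identity. By duality $\ell_1^m$ is completely contractively complemented in $B^*$, so $\kappa_C(E^*,B^*)\geq\kappa_C(E^*,\ell_1^m)$. The lower bound now follows from Theorem \ref{thm:exact} and Lemma \ref{lem:dual}.

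For a), note that $\gamma(E)<\infty$ if and only if $\Id_E$ factors completely boundedly through the direct sum of a row space and a column space. By a theorem of Oikhberg (see \cite[Theorem 15]{OP}), this happens if and only if $E$ is itself completely isomorphic to such a sum.

For b), let $E=\bigoplus_iM_{n_i}$, so that $\ex(E)=1$ and $N=\sum_in_i^2$. We show that $\gamma(E)=\sqrt N$. Consider the tracial state $\tau(x)=\sum_i(n_i/N)\Tr x_i$. The matrix units of the blocks, multiplied by $\sqrt{N/n_i}$, form an orthonormal basis $(g_k)$ of $L_2(\tau)$ with $\sum_kg_k^*g_k=\sum_kg_kg_k^*=N1$. Let $f_k(x)=\tau(g_k^*x)=\tau(xg_k^*)$. In suitable orthonormal bases, $(f_k(x))_k$ is both a column and a row of the GNS representation of $x$. Hence $\|f\|_C,\|f\|_R\leq1$. The family $(g_k/\sqrt N,f_k,1)$ is thus admissible, and $\gamma(E)\geq\sqrt N$. Conversely, the expansion $x=\sum_kf_k(x)g_k$ factors $\Id_E$ through $C_N$ with constant at most $\|f\|_C\|g\|_R\leq\sqrt N$.
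\end{proof}

\section{Proof of Theorem \ref{thm3}}

Part a) is a consequence of the following theorem.

\begin{theorem}\label{thm:expander}
Let $3\leq n\leq m\leq n^2$, with $m$ a multiple of $n$. There is a tensor $w$ in $\ell_1^n\ten\ell_1^m$, with matrix coefficients, such that
\[
\|w\|_\mu\geq m\sqrt n\qquad\text{and}\qquad\|w\|_{\max}\leq20\,m+2\,m^{3/4}\sqrt n .
\]
\end{theorem}

Here the random matrix $\omega$ is stored in the coefficients, and the second variable only selects an edge of an expander on $\Omega$. To use the spectral gap we need a lemma which is essentially Raggio's comparison of transition probabilities \cite{Ra}. Let $\M\subset\B(K)$ be a von Neumann algebra. For $\phi\in K$, let $\hat\phi$ be the positive element of the Haagerup space $L_2(\M)$ that induces the same functional on $\M$ as $\phi$. Then $\|x\hat\phi\|=\|x\phi\|$ for every $x\in\M$.

\begin{lemma}\label{lem:fid}
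For all $\phi,\psi\in K$ and every contraction $y\in\M'$,
\[
|\langle\phi,y\psi\rangle|^2\leq\|\phi\|\,\|\psi\|\,\langle\hat\phi,\hat\psi\rangle .
\]
\end{lemma}

\begin{proof}
The map $x\hat\phi\mapsto x\phi$, extended by zero on the orthogonal complement of $\M\hat\phi$, is a partial isometry $J_\phi:L_2(\M)\to K$ that intertwines the left actions of $\M$. Therefore $J_\phi^*yJ_\psi$ is right multiplication by a contraction $c\in\M$, and $\langle\phi,y\psi\rangle=\operatorname{tr}(\hat\phi\hat\psi c)$. By H\"older's inequality, the modulus of this number is at most
\[
\|\hat\phi^{1/2}\|_4\,\|\hat\phi^{1/2}\hat\psi^{1/2}\|_2\,\|\hat\psi^{1/2}\|_4=\|\phi\|^{1/2}\langle\hat\phi,\hat\psi\rangle^{1/2}\|\psi\|^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
Let $\Omega$ be the set of sign matrices from Theorem \ref{thm:signs}, with the uniform probability. Marcus, Spielman and Srivastava \cite{MSS} proved that bipartite Ramanujan multigraphs exist for every degree $m\geq3$ and every even number of vertices. Decomposing such a graph into perfect matchings, we get permutations $g_1,\dots,g_m$ of $\Omega$ such that $F\mapsto\sum_jF\circ g_j$ has norm at most $2\sqrt m$ on the functions of mean zero in $\ell_2(\Omega)$. The same bound then holds for functions with values in a Hilbert space.

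For $a\in\Z_n$ and $1\leq j\leq m$, define unitaries $x_a,y_j'$ on $\ell_2(\Omega\times\Z_n)$ and isometries $x_a',y_j:\ell_2(\Omega)\to\ell_2(\Omega\times\Z_n)$ by
\begin{align*}
x_ae_{(\omega,l)}&=\omega_{a+l,l}\,e_{(\omega,a+l)},&y_je_{g_j\omega}&=e_{(\omega,j)},\\
y_j'e_{(g_j\omega,a)}&=\omega_{a+j,j}\,e_{(\omega,a+j)},&x_a'e_\omega&=e_{(\omega,a)} .
\end{align*}
Here $j$ is reduced modulo $n$ wherever an element of $\Z_n$ is required. Then $z_{aj}:=x_ay_j=y_j'x_a'$. Put
\[
w=\sum_{a,j}z_{aj}\ten\delta_a\ten\delta_j .
\]
The operator $\sum_{a,j}z_{aj}\ten z_{aj}$ maps $\sum_\omega e_\omega\ten e_\omega$ to $m\sum_{\omega,k}e_{(\omega,k)}\ten e_{(\omega,k)}$. Hence $\|w\|_\mu\geq m\sqrt n$ by Lemma \ref{lem:square}.

Let $(u_a)$ and $(v_j)$ be $*$-commuting families of contractions on $H$, and let $\M$ be the von Neumann algebra generated by the $u_a$. The image of $w$ is $W=UV=V'U'$, where
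\[
U=\sum_ax_a\ten u_a,\qquad V=\sum_jy_j\ten v_j,\qquad U'=\sum_ax_a'\ten u_a,\qquad V'=\sum_jy_j'\ten v_j .
\]
The $x_a'$ have orthogonal ranges, so $\|U'\|\leq\sqrt n$. Grouping the indices $j$ by residue modulo $n$ gives in the same way $\|V\|\leq m/\sqrt n$. Also $U=\bigoplus_\omega Z_\omega$, with $Z_\omega$ as in \eqref{eq:signmoment}.

Let $P_\omega\in\M$ be the spectral projection of $\Tr_n(Z_\omega Z_\omega^*)^n$ for the values above $(10\sqrt n)^{2n}$. By \eqref{eq:signmoment} with $p=n$,
\begin{equation}\label{eq:rare}
\|\E P_\omega\|\leq4^{-n}\leq1/m .
\end{equation}
Let $P=\bigoplus_\omega1\ten P_\omega$. For a unit vector $\zeta$ in the range of $1\ten(1-P_\omega)$, Jensen's inequality and \eqref{eq:diag} give $\|Z_\omega^*\zeta\|^{2n}\leq n(10\sqrt n)^{2n}$. Thus $\|(1-P)U\|\leq20\sqrt n$, and
\begin{equation}\label{eq:bulk}
\|(1-P)W\|\leq\|(1-P)U\|\,\|V\|\leq20\,m .
\end{equation}

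We estimate $PW$ through the other factorization. Let $\M$ act on $K=\C^n\ten H$ through the second factor. Take unit vectors $\phi=(\phi_\omega)$ and $\psi=(\psi_\omega)$ in $\ell_2(\Omega;K)$ with $P\phi=\phi$. Then
\[
\langle\phi,V'\psi\rangle=\sum_{\omega,j}\langle\phi_\omega,(s_{\omega j}\ten v_j)\psi_{g_j\omega}\rangle,
\]
where the $s_{\omega j}\in M_n$ are signed permutation matrices. Each $s_{\omega j}\ten v_j$ is a contraction commuting with $\M$. Since $\sum_{\omega,j}\|\phi_\omega\|\|\psi_{g_j\omega}\|\leq m$, Lemma \ref{lem:fid} and Cauchy--Schwarz give the first inequality in
\[
|\langle\phi,V'\psi\rangle|^2\leq m\sum_{\omega,j}\langle\hat\phi_\omega,\hat\psi_{g_j\omega}\rangle
\leq m\Big(2\sqrt m+\frac m{|\Omega|^{1/2}}\Big\|\sum_\omega\hat\phi_\omega\Big\|\Big).
\]
For the second, we split the unit vectors $(\hat\phi_\omega)$ and $(\hat\psi_\omega)$ of $\ell_2(\Omega;L_2(\M))$ into their constant and mean-zero parts. Now $P_\omega\hat\phi_\omega=\hat\phi_\omega$, so \eqref{eq:rare} yields
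\[
\Big\|\sum_\omega\hat\phi_\omega\Big\|\leq\Big\|\sum_\omega P_\omega\Big\|^{1/2}\leq(|\Omega|/m)^{1/2}.
\]
Therefore $\|PV'\|^2\leq3m^{3/2}$, and $\|PW\|\leq\|PV'\|\,\|U'\|\leq2m^{3/4}\sqrt n$. Together with \eqref{eq:bulk}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For a), the case $n\leq2$ is trivial because $\kappa\geq1$. Otherwise, apply Theorem \ref{thm:expander} to the largest multiple $m'$ of $n$ not exceeding $\min\{m,n^2\}$, padding the coefficients with zeros to make them square. We get $\kappa(\ell_1^n,\ell_1^m)\geq\frac1{22}\min\{n^{1/2},m'^{1/4}\}$, and $m'\geq\frac12\min\{m,n^2\}$.

For b), let $\rho=e^{2\pi i/n}$ and $c_{ab}=\rho^{a^2b}e_{a+b}\in C_n$ for $a,b\in\Z_n$. Define
\[
w=\sum_{a,b}c_{ab}\ten\delta_a\ten\delta_b,\qquad
w'=\sum_{a,a',b,b'}c_{ab}\,c_{a'b'}^T\ten\delta_{(a,a')}\ten\delta_{(b,b')} .
\]
If either index is fixed, the vectors $c_{ab}$ form an orthonormal basis. So $\bar c_{ab}=x_ae_b=y_be_a$ for suitable unitaries $x_a,y_b\in M_n$. Lemma \ref{lem:square} gives
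\[
\|w\|_\mu\geq\Big\|\sum_{a,b}c_{ab}\ten\bar c_{ab}\Big\|=\Big\|n\sum_ke_k\ten e_k\Big\|=n^{3/2}.
\]
In the same way, the factorizations
\[
\bar c_{ab}\ten\bar c_{a'b'}^{\,T}=(x_a\ten e_{a'}^T)(e_b\ten y_{b'}^T)=(y_b\ten e_{b'}^T)(e_a\ten x_{a'}^T)
\]
give $\|w'\|_\mu\geq n^{3/2}\cdot n^{3/2}=n^3$.

As in \cite{BS,AJP}, the upper bounds rest on the norm of the Fourier matrix. The scalar $c_{\tilde a\tilde b}^*c_{ab}$ vanishes unless $(\tilde a,\tilde b)=(a+r,b-r)$ for some $r\in\Z_n$, and then it equals
\[
F_r(a,b)=\rho^{r(a+r)^2}\rho^{-2rab}\rho^{-r^2b}.
\]
Since $n$ is an odd prime, $\|F_r\|=\sqrt n$ for $r\neq0$, while $\|F_0\|=n$. Hence
\[
\Lambda:=n\sum_r\|F_r\|\leq2n^{5/2}.
\]
Recall that $\|\sum_{a,b}F(a,b)s_at_b\|\leq N\|F\|$ for $F\in M_N$ and contractions $s_a,t_b$. If $W$ is the image of $w$ under $*$-commuting contractions $(u_a)$ and $(v_b)$, then
\[
W^*W=\sum_r\sum_{a,b}F_r(a,b)\,(u_{a+r}^*u_a)(v_{b-r}^*v_b).
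\]
So $\|w\|_{\max}\leq\Lambda^{1/2}\leq\sqrt2\,n^{5/4}$, which proves the claim for $w$.

Finally, let $W'$ be the image of $w'$ under a $*$-commuting pair. Expand $\Tr_n(W'^*W')^p$, using the indices $(a_l,a_l',b_l,b_l')$ in the $l$-th factor, for $l=1,\dots,2p$. Reading $l$ modulo $2p$, the scalar coefficient of a term is
\[
\prod_{l\text{ even}}\big(c_{a_{l-1}b_{l-1}}^*c_{a_lb_l}\big)\big(c_{a_{l+1}'b_{l+1}'}^*c_{a_l'b_l'}\big).
\]
Fix the $2p$ shifts $r_1,\dots,r_{2p}$ that occur in these inner products. The indices with odd $l$ are then determined by those with even $l$. After moving all the $u$'s to the left, the corresponding part of the sum has the form $\sum_{\mathbf a,\mathbf b}F(\mathbf a,\mathbf b)s_{\mathbf a}t_{\mathbf b}$. Here $\mathbf a=(a_l,a'_l)_{l\text{ even}}$ and $\mathbf b=(b_l,b'_l)_{l\text{ even}}$ run over $\Z_n^{2p}$, the operators $s_{\mathbf a}$ and $t_{\mathbf b}$ are contractions, and $F=F_{r_1}\ten\cdots\ten F_{r_{2p}}$. Its norm is at most $\prod_i(n\|F_{r_i}\|)$. Summing over the shifts and using \eqref{eq:diag}, we obtain
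\[
\|W'\|^{2p}\leq n\,\|\Tr_n(W'^*W')^p\|\leq n\Lambda^{2p}.
\]
Letting $p\to\infty$ gives $\|w'\|_{\max}\leq2n^{5/2}$, as required.
\end{proof}

\begin{remark}\label{rem:open}
Theorems \ref{thm1} and \ref{thm2}, and Theorem \ref{thm3} a) for $m\geq n^2$, are sharp up to the stated constants. We do not know whether Theorem \ref{thm3} b) is sharp. When the two factors have the same dimension, our results give
\[
c\,n^{1/4}\leq\kappa_C(\ell_1^n,\ell_1^n)\leq\kappa(\ell_1^n,\ell_1^n)\leq n^{1/2}.
\]
If instead the size of the coefficients is fixed, the largest ratio on $\ell_1\ten\ell_1$ has order between $d^{1/4}$ and $d^{1/2}$ for $C_d$, and between $d^{1/2}$ and $d$ for $M_d$. These last upper bounds follow by applying Grothendieck's inequality to each entry.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJP} R. Araiza, M. Junge and C. Palazuelos, \emph{On a question of Blecher, Pisier, Shlyakhtenko}, arXiv:2406.05302.

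\bibitem{AJP2} R. Araiza, M. Junge and C. Palazuelos, \emph{No-signaling values of quantum games--an operator algebra perspective}, arXiv:2606.21664.

\bibitem{BS} M. Bavarian and P. W. Shor, \emph{Information causality, Szemer\'edi--Trotter and algebraic variants of CHSH}, Proceedings of ITCS 2015, 123--132.

\bibitem{Bl} D. P. Blecher, \emph{Generalizing Grothendieck's program}, in: Function spaces, Lecture Notes in Pure and Appl. Math. 136, Dekker, 1992.

\bibitem{Bu} A. Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{DS} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in: Handbook of the geometry of Banach spaces, Vol. I, North-Holland, 2001, 317--366.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{Gr} A. Grothendieck, \emph{R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo 8 (1953), 1--79.

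\bibitem{HM} U. Haagerup and M. Musat, \emph{The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras}, Invent. Math. 174 (2008), 139--163.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. 4 (1999), 341--450.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing families IV: bipartite Ramanujan graphs of all sizes}, SIAM J. Comput. 47 (2018), 2488--2509.

\bibitem{OP} T. Oikhberg and G. Pisier, \emph{The ``maximal'' tensor product of operator spaces}, Proc. Edinburgh Math. Soc. 42 (1999), 267--284; arXiv:math/9704208.

\bibitem{Pi03} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{Pi12} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{PS} G. Pisier and D. Shlyakhtenko, \emph{Grothendieck's theorem for operator spaces}, Invent. Math. 150 (2002), 185--217.

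\bibitem{Ra} G. A. Raggio, \emph{Comparison of Uhlmann's transition probability with the one induced by the natural positive cone of von Neumann algebras in standard form}, Lett. Math. Phys. 6 (1982), 233--236.

\bibitem{RV} O. Regev and T. Vidick, \emph{Elementary proofs of Grothendieck theorems for completely bounded norms}, J. Operator Theory 71 (2014); arXiv:1206.4025.

\end{thebibliography}

\end{document}
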